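\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathcal{E}}

\title[Fundamental solution without principal values]
{The fundamental solution of the fractional $p$-Laplacian
without principal values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Pezzo and Quaas computed, in the weak sense, the fractional
$p$-Laplacian of $|x|^\beta$, and of $\log|x|$ when $ps=N$. We give a
short proof of their theorem in its full range, including the explicit
constant and its sign. The proof consists of Fubini's theorem and a
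dilation of the test function. The same computation gives the Dirac mass
of the fundamental solution at the origin.
\end{abstract}

\keywords{Fractional $p$-Laplacian; fundamental solution; weak solution;
Dirac mass}

\maketitle

\section{Introduction}

Radial powers are the usual barriers in the proofs of Liouville-type
theorems. To use them, one must know which powers are super-solutions and
which are sub-solutions. For a local operator this is settled by
differentiating twice, but for a non-local one it depends on the sign of
a singular integral.

This note concerns the fractional $p$-Laplacian
\[
  (-\Delta_p)^s u(x)\coloneqq 2\,\mathrm{P.V.}\!\int_{\R^N}
  \frac{\Psi_p(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
  \qquad \Psi_p(t)\coloneqq|t|^{p-2}t,
\]
where $0<s<1$, $1<p<\infty$ and $\Psi_p(0)=0$. Its action on radial
powers is the main result of Del Pezzo and Quaas \cite{DQ}, who apply it
to obtain two Liouville-type theorems. For later uses, in Hardy
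inequalities, in cones and for sums of operators, see \cite{CP,BQ,DPQ}.
Our aim is a simpler proof of that result; we do not revisit its
applications.

\subsection{Main results}
We write
\[
  \beta_*\coloneqq\frac{ps-N}{p-1},\qquad
  \alpha_N\coloneqq\frac{\pi^{(N-3)/2}}{\Gamma\left(\frac{N-1}2\right)},
\]
\[
  G(t)\coloneqq B\left(\frac{N-1}2,\frac12\right)
  F\left(\frac{N+ps}2,\frac{ps+2}2;\frac N2;t\right),
\]
where $\Gamma$ and $B$ are Euler's functions and $F={}_2F_1$ is the Gauss
hypergeometric function. The following is \cite[Theorem 1.1]{DQ}, except
that the hypothesis $ps\ne N$, imposed there in part (a), is not needed.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0<s<1$ and $1<p<\infty$.
\begin{enumerate}
\item[(a)] For every $\beta\in\left(-\frac N{p-1},\frac{ps}{p-1}\right)$,
the function $v_\beta(x)=|x|^\beta$ solves
\begin{equation}\label{eq:power}
  (-\Delta_p)^s v_\beta=\mathcal C(\beta)\,|x|^{\beta(p-1)-sp}
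  \quad\text{in }\R^N\setminus\{0\}
\end{equation}
in the weak sense. The constant is the absolutely convergent integral
\begin{equation}\label{eq:C}
  \mathcal C(\beta)\coloneqq4\pi\alpha_N\int_0^1\Psi_p(1-\rho^\beta)
  \left[\rho^{N-1}-\rho^{ps-\beta(p-1)-1}\right]G(\rho^2)\,d\rho,
\end{equation}
and it satisfies
\begin{equation}\label{eq:sign}
  \mathcal C(\beta)
  \begin{cases}
    =0&\text{if }\beta\in\{0,\beta_*\},\\
    >0&\text{if }\min\{\beta_*,0\}<\beta<\max\{\beta_*,0\},\\
    <0&\text{otherwise.}
  \end{cases}
\end{equation}
\item[(b)] If $ps=N$, the function $v(x)=\log|x|$ solves
$(-\Delta_p)^s v=0$ in $\R^N\setminus\{0\}$ in the weak sense.
\end{enumerate}
\end{theorem}

Frank and Seiringer \cite[Lemma 3.1]{FS} treated the Hardy exponent
$\beta=(ps-N)/p$. Other ranges of exponents appear in
\cite[Appendix A]{BMS} and \cite[Lemma 3.1]{AB}. The proof of the general
case in \cite{DQ} follows \cite{FS}. It removes the shell
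$\bigl||x|-|y|\bigr|<\varepsilon$ from the singular integral and maps the
outer region to the inner one by inversion. The two regions do not match,
and the remainder is controlled through the behavior of $F$ and its
derivative at $1$, in three cases according to the sign of $p(1-s)-1$.
The weak formulation is recovered as $\varepsilon\to0^+$, and the analysis
is then repeated for the logarithm.

Two recent papers take shorter routes to the pointwise equation. Biswas
and Quaas \cite[Section 2.2]{BQ} deduce it by scaling from the existence of
the principal value at non-critical points (see \cite[Section 3]{KKL} for
results of this kind). This does not evaluate the constant, and they
refer to \cite{DQ} for its sign. Li, Shen and Wang
\cite[Lemmas 2.3 and 2.4]{LSW}, who work with $ps<N$ and $\beta<0$,
evaluate it by pairing $y$ with $y/|y|^2$. They obtain the required
cancellation from a second-order Taylor expansion, separately for
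$p\ge2$ and $p<2$.

All these arguments begin with the principal value. Theorem
\ref{thm:main}, however, is a statement about the weak formulation, which
is an absolutely convergent double integral. We evaluate that integral
directly. No truncation, inversion, second-order expansion or asymptotic
analysis is then needed, there are no cases in $p$ and $s$, and no passage
from pointwise to weak solutions remains to be made. One identity, Lemma
\ref{lem:dilation}, gives both (a) and (b).

\begin{remark}
The variable $\rho=|y|/|x|$, the angular kernel $K$ below and its
hypergeometric form are taken from \cite{FS} and \cite{DQ}. Fixing the
ratio of two variables and then rescaling is the classical way of handling
homogeneous kernels; see \cite[Chapter IX]{HLP}. What we add is to apply
this to the weak formulation, so that the dilation falls on the test
function. Apart from Fubini's theorem, the only result quoted in the proof
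is the table integral \eqref{eq:table}. It serves only to write the
constant in the notation \eqref{eq:C}.
\end{remark}

The same identity applies to test functions that do not vanish near the
origin. This gives a complement to Theorem \ref{thm:main}, which is not
used in its proof.

\begin{theorem}\label{thm:dirac}
Let $N\ge2$, $0<s<1$ and $1<p<\infty$. Put $U(r)=r^{\beta_*}$ if
$ps\ne N$ and $U(r)=\log r$ if $ps=N$. Then $u(x)=U(|x|)$ satisfies
$(-\Delta_p)^su=\mathcal M\delta_0$ in $\R^N$, in the sense that
\[
  \int_{\R^{2N}}
  \frac{\Psi_p(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy
  =\mathcal M\varphi(0)\qquad\forall\varphi\in C_c^\infty(\R^N),
\]
where
\[
  \mathcal M\coloneqq4\pi\alpha_N|\Sph|\int_0^1
  \Psi_p\bigl(U(1)-U(\rho)\bigr)\rho^{N-1}G(\rho^2)\log\rho\,d\rho .
\]
Both integrals converge absolutely. Moreover, $\mathcal M>0$ if $ps<N$
and $\mathcal M<0$ if $ps\ge N$.
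\end{theorem}

In \cite{DQ} the equation is considered only away from the origin. The
question of the Dirac mass is mentioned, in a special case, by V\'azquez
\cite{V}. For isolated singularities of general solutions, see \cite{KL}.

\subsection*{Organization of the paper}
Section \ref{sec:prel} recalls the notion of weak solution and the angular
kernel. Theorem \ref{thm:main} is proved in Section \ref{sec:fund}, and
Theorem \ref{thm:dirac} in Section \ref{sec:dirac}.

\section{Preliminaries}\label{sec:prel}

Let $\Omega\subset\R^N$ be open. As usual, $W^{s,p}_{loc}(\Omega)$
consists of the functions $u\in L^p_{loc}(\Omega)$ for which
$|u(x)-u(y)|^p|x-y|^{-N-sp}$ is locally integrable in
$\Omega\times\Omega$. The space $L^{p-1}_s(\R^N)$ consists of the
measurable functions $u$ for which $|u|^{p-1}(1+|x|)^{-N-sp}$ is
integrable in $\R^N$. We abbreviate
\[
  I_{u,\varphi}(x,y)\coloneqq
  \frac{\Psi_p(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}},
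  \qquad
  \E(u,\varphi)\coloneqq\int_{\R^{2N}}I_{u,\varphi}\,dx\,dy.
\]
Since $\Psi_p$ is odd, $I_{u,\varphi}$ is symmetric in $x$ and $y$.

\begin{definition}[Weak solution]
Given $f\in C(\Omega)$, we call
$u\in W^{s,p}_{loc}(\Omega)\cap L^{p-1}_s(\R^N)$ a weak solution of
$(-\Delta_p)^su=f$ in $\Omega$ if
\[
  \E(u,\varphi)=\int_\Omega f\varphi\,dx
  \qquad\forall\varphi\in C_c^\infty(\Omega).
\]
\end{definition}

Such a function is both a weak super-solution and a weak sub-solution, as
required in \cite{DQ}.

\begin{remark}\label{rem:spaces}
The functions $v_\beta$ and $v$ of Theorem \ref{thm:main} are smooth away
from the origin, so they lie in $W^{s,p}_{loc}(\R^N\setminus\{0\})$. They
also lie in $L^{p-1}_s(\R^N)$; for $v_\beta$ this is precisely the
condition $-N<\beta(p-1)<sp$.
\end{remark}

The only estimate we need for Theorem \ref{thm:main} is the standard one
that gives a meaning to $\E(u,\varphi)$.

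\begin{lemma}\label{lem:L1}
If $u\in C^1(\R^N\setminus\{0\})\cap L^{p-1}_s(\R^N)$ and
$\varphi\in C_c^\infty(\R^N\setminus\{0\})$, then
$I_{u,\varphi}\in L^1(\R^{2N})$.
\end{lemma}

\begin{proof}
Let $S=\operatorname{supp}\varphi$ and
$\delta=\frac12\operatorname{dist}(0,S)$. By symmetry it suffices to
integrate over $S\times\R^N$. For $x\in S$ we have, with $C$ independent
of $x$ and $y$,
\[
  |I_{u,\varphi}(x,y)|\le C
  \begin{cases}
    |x-y|^{p(1-s)-N}&\text{if }|x-y|<\delta,\\
    \bigl(1+|u(y)|^{p-1}\bigr)(1+|y|)^{-N-sp}&\text{if }|x-y|\ge\delta.
  \end{cases}
\]
The first bound follows from the mean value theorem. The second holds
because $u$ is bounded on $S$ and $1+|y|\le C|x-y|$ in that region. The
integral in $y$ of the right-hand side is bounded uniformly in $x$, and
$S$ is compact.
\end{proof}

Next, let $0<\rho<1$ and $\theta,\omega\in\Sph$. Since
\[
  |\theta-\rho\omega|^2=1-2\rho\,\theta\cdot\omega+\rho^2\ge(1-\rho)^2,
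\]
the function $|\theta-\rho\omega|^{-N-sp}$ is bounded and depends only on
$\theta\cdot\omega$. Its integral in either variable, with respect to
surface measure, is therefore one and the same positive number:
\begin{equation}\label{eq:K}
  K(\rho)\coloneqq\int_{\Sph}\frac{d\omega}{|\theta-\rho\omega|^{N+sp}}
  =\int_{\Sph}\frac{d\theta}{|\theta-\rho\omega|^{N+sp}}.
\end{equation}
To express $K$ through $G$, we use \cite[3.665(2)]{GR}: for $\mu,\nu>0$
and $|\rho|<1$,
\begin{equation}\label{eq:table}
  \int_0^\pi\frac{\sin^{2\mu-1}t\,dt}{(1-2\rho\cos t+\rho^2)^{\nu}}
  =B\left(\mu,\tfrac12\right)
  F\left(\nu,\nu-\mu+\tfrac12;\mu+\tfrac12;\rho^2\right).
\end{equation}
In spherical coordinates, $K(\rho)$ is $|\mathbb S^{N-2}|=2\pi\alpha_N$
times this integral with $\mu=\frac{N-1}2$ and $\nu=\frac{N+sp}2$. Thus
\begin{equation}\label{eq:KG}
  K(\rho)=2\pi\alpha_N\,G(\rho^2).
\end{equation}

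\section{Fundamental solution}\label{sec:fund}

Both functions in Theorem \ref{thm:main} have homogeneous increments:
\begin{equation}\label{eq:hom}
  u(x)-u(y)=|x|^\beta\,w\bigl(|y|/|x|\bigr)\qquad(x,y\ne0).
\end{equation}
For $u=v_\beta$ this holds with $w(\rho)=1-\rho^\beta$. For $u=v$ it holds
with $\beta=0$ and $w(\rho)=-\log\rho$. In either case we set
\[
  a\coloneqq N-sp+\beta(p-1)=(p-1)(\beta-\beta_*),
\]
and to a test function $\varphi$ we associate
\[
  \Phi(r)\coloneqq\int_{\Sph}\varphi(r\theta)\,d\theta .
\]

\medskip
\noindent\textit{Idea of the proof.}
We integrate over $|y|<|x|$ only, and leave the ratio $\rho=|y|/|x|$ for
last. For fixed $\rho<1$ the kernel has no singularity, so the terms
$\varphi(x)$ and $\varphi(y)$ can be integrated separately. The second is a
dilation of the first, and their difference produces the factor
$1-\rho^{-a}$, which vanishes when $\beta=\beta_*$.

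\begin{lemma}\label{lem:dilation}
Let $u$ be $v_\beta$ or $v$, and let $\varphi\in C_c^\infty(\R^N)$ be such
that $I_{u,\varphi}\in L^1(\R^{2N})$. Then
\begin{equation}\label{eq:dilation}
  \E(u,\varphi)=2\int_0^1\Psi_p(w(\rho))\,\rho^{N-1}K(\rho)
  \left(\int_0^\infty\bigl(\Phi(r)-\Phi(\rho r)\bigr)r^{a-1}\,dr\right)
  d\rho,
\end{equation}
and the integral in $\rho$ converges absolutely.
\end{lemma}

\begin{proof}
By symmetry, $\E(u,\varphi)$ is twice the integral of $I_{u,\varphi}$ over
$\{0<|y|<|x|\}$. On this set we write $x=r\theta$ and $y=\rho r\omega$,
with $r>0$, $0<\rho<1$ and $\theta,\omega\in\Sph$. Then
\[
  dx\,dy=r^{2N-1}\rho^{N-1}\,d\theta\,d\omega\,dr\,d\rho,
  \qquad |x-y|=r|\theta-\rho\omega|,
\]
and $\Psi_p(u(x)-u(y))=r^{\beta(p-1)}\Psi_p(w(\rho))$ by \eqref{eq:hom}.
Fubini's theorem gives
\[
  \E(u,\varphi)=2\int_0^1\Psi_p(w(\rho))\rho^{N-1}\int_0^\infty r^{a-1}
  \iint\limits_{\Sph\times\Sph}
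  \frac{\varphi(r\theta)-\varphi(\rho r\omega)}
  {|\theta-\rho\omega|^{N+sp}}\,d\theta\,d\omega\,dr\,d\rho,
\]
with an absolutely convergent outer integral. In the integral over the
spheres, integrate the term $\varphi(r\theta)$ first in $\omega$, and the
term $\varphi(\rho r\omega)$ first in $\theta$. By \eqref{eq:K}, the result
is $K(\rho)\bigl(\Phi(r)-\Phi(\rho r)\bigr)$.
\end{proof}

For the rest of this section, $\varphi\in C_c^\infty(\R^N\setminus\{0\})$.
By Remark \ref{rem:spaces} and Lemma \ref{lem:L1}, formula
\eqref{eq:dilation} applies. Since $\Phi$ has compact support in
$(0,\infty)$, we may split its inner integral and substitute $t=\rho r$ in
the second term:
\begin{equation}\label{eq:inner}
\begin{split}
  \int_0^\infty\bigl(\Phi(r)-\Phi(\rho r)\bigr)r^{a-1}\,dr
  &=(1-\rho^{-a})\int_0^\infty\Phi(r)\,r^{a-1}\,dr\\
  &=(1-\rho^{-a})\int_{\R^N}|x|^{\beta(p-1)-sp}\varphi(x)\,dx.
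\end{split}
\end{equation}

\subsection{Case of the powers}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:dilation} and \eqref{eq:inner},
\begin{equation}\label{eq:final}
  \E(v_\beta,\varphi)=
  \left(2\int_0^1\Psi_p(1-\rho^\beta)(1-\rho^{-a})\rho^{N-1}K(\rho)\,d\rho
  \right)\int_{\R^N}|x|^{\beta(p-1)-sp}\varphi\,dx .
\end{equation}
The integral in $\rho$ converges absolutely, as Lemma \ref{lem:dilation}
shows for any one choice of $\varphi\ge0$, $\varphi\not\equiv0$. By
\eqref{eq:KG} and the identity $N-1-a=ps-\beta(p-1)-1$, the expression in
parentheses is $\mathcal C(\beta)$. This proves \eqref{eq:power} and
\eqref{eq:C}.

For every $\rho\in(0,1)$, the factor $\Psi_p(1-\rho^\beta)$ has the sign
of $\beta$, and $1-\rho^{-a}$ has the sign of $-a=(p-1)(\beta_*-\beta)$.
As $K>0$, the constant $\mathcal C(\beta)$ has the sign of
$\beta(\beta_*-\beta)$, and vanishes exactly when this product does. This
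is \eqref{eq:sign}.
\end{proof}

\subsection{Case of the logarithm}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Here $\beta=0$ and $ps=N$, so $a=0$. Hence \eqref{eq:inner} vanishes for
every $\rho$, and \eqref{eq:dilation} gives $\E(v,\varphi)=0$.
\end{proof}

\begin{remark}
The assumption $N\ge2$ enters only through \eqref{eq:KG}. With the counting
measure on $\mathbb S^0=\{-1,1\}$, the proof also covers $N=1$. The
constant is then the expression in parentheses in \eqref{eq:final}, with
$K(\rho)=(1-\rho)^{-1-sp}+(1+\rho)^{-1-sp}$.
\end{remark}

\section{The mass at the origin}\label{sec:dirac}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
The function $u$ satisfies \eqref{eq:hom} with
$w(\rho)=U(1)-U(\rho)$ and
$\beta=\beta_*\in\left(-\frac N{p-1},\frac{ps}{p-1}\right)$, so $a=0$. Let
$\varphi\in C_c^\infty(\R^N)$ be supported in the ball $B_R=B_R(0)$.

\medskip
\noindent\textbf{Step 1.} We check that $I_{u,\varphi}\in L^1(\R^{2N})$.
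By symmetry we may restrict to $|y|<|x|$. If $|x|\ge2R$, then
$I_{u,\varphi}$ vanishes unless $|y|<R$, and in that case
\[
  |I_{u,\varphi}(x,y)|\le
  C\bigl(|u(x)|^{p-1}+|u(y)|^{p-1}\bigr)|x|^{-N-sp}.
\]
This is integrable over $\{|x|\ge2R,\ |y|<R\}$ because
$u\in L^{p-1}_s(\R^N)$. For $|x|<2R$ we use
$|\varphi(x)-\varphi(y)|\le C|x-y|$, the substitution $y=|x|z$ and a
rotation taking $x/|x|$ to $e_1=(1,0,\dots,0)$. They give
\[
  \iint_{|y|<|x|<2R}|I_{u,\varphi}|\,dx\,dy
  \le C\int_{B_{2R}}|x|^{1-N}\,dx
  \int_{B_1}\frac{|w(|z|)|^{p-1}}{|e_1-z|^{N+sp-1}}\,dz .
\]
The last integral converges on $B_{1/2}$, since $|u|^{p-1}$ is locally
integrable. On $B_1\setminus B_{1/2}$ we have
$|w(|z|)|\le C(1-|z|)\le C|e_1-z|$. The integrand is then at most
$C|e_1-z|^{p(1-s)-N}$, which is integrable as well.

\medskip
\noindent\textbf{Step 2.} Lemma \ref{lem:dilation} now applies with $a=0$.
Its inner integral is a Frullani integral, which converges because $\Phi$
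is Lipschitz and vanishes for $r\ge R$:
\[
  \int_0^\infty\frac{\Phi(r)-\Phi(\rho r)}r\,dr
  =-\lim_{\varepsilon\to0^+}\int_{\rho\varepsilon}^{\varepsilon}
  \frac{\Phi(r)}r\,dr
  =\Phi(0)\log\rho .
\]
Since $\Phi(0)=|\Sph|\varphi(0)$, formulas \eqref{eq:dilation} and
\eqref{eq:KG} yield $\E(u,\varphi)=\mathcal M\varphi(0)$. Choosing
$\varphi(0)\ne0$ shows that the integral defining $\mathcal M$ converges
absolutely. Finally, on $(0,1)$ we have $\log\rho<0$, while $w<0$ if
$ps<N$ and $w>0$ if $ps\ge N$. This gives the sign of $\mathcal M$.
\end{proof}

\end{document}
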